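\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dA}{\,d\mathcal{A}}

\title[Weiss conjectures for arbitrary weights]{The discrete and continuous Weiss conjectures for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted Weiss conjecture is known to fail for power weights. It is shown here that, for contractions in discrete or continuous time, it fails for every weight whose notion of admissibility is not an unweighted or trivial one. No regularity of the weight is assumed, and any growth bound on any power of the resolvent is allowed. The unilateral shift is always a counterexample, and for decreasing weights so is the bilateral shift. For every decreasing weight, a resolvent condition is then found which is necessary and sufficient for weighted admissibility with respect to any contraction or contraction semigroup.
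\end{abstract}

\maketitle

\section{Introduction}
Let $A$ generate a contractive $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$ and let $C\in\mathcal L(D(A),\mathbb C)$. For $x_0\in D(A)$, the system
\[
\dot x(t)=Ax(t),\qquad x(0)=x_0,\qquad y(t)=Cx(t)
\]
has output $y(t)=CT(t)x_0$. A \emph{weight} is a locally integrable function $w\geq0$ on $[0,\infty)$ which does not vanish almost everywhere. The functional $C$ is \emph{$w$-admissible} if
\begin{equation}\label{adm}
\int_0^\infty w(t)|CT(t)x|^2dt\le M^2\|x\|^2,\qquad x\in D(A),
\end{equation}
for some finite $M$. The best constant is written $M(C)\in[0,\infty]$. The weights $1$ and $\one_{[0,1]}$ give the usual notions of \emph{admissibility} and \emph{finite-time admissibility}. With
\[
W(t):=\int_0^tw(s)\,ds,\qquad v(t):=W(t)/t,
\]
the resolvent condition that corresponds to $w$ is
\begin{equation}\label{weiss}
\sup_{\lambda\in\Cp}(\re\lambda)\,W(1/\re\lambda)^{1/2}\,\|CR(\lambda,A)\|<\infty .
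\end{equation}
For $w=1$, Jacob and Partington \cite{JP} proved that (\ref{adm}) and (\ref{weiss}) are equivalent for all such $A$ and $C$, confirming in this setting a conjecture of Weiss \cite{Weiss}.

The weights $t^\alpha$ were introduced by Haak and Le Merdy \cite{HL}. For $\alpha\in(0,1)$ the equivalence survives if $A$ is normal \cite{W1}. However, Wynn showed that it fails for a normal operator if $\alpha\in(-1,0)$ \cite{W2} and for the right shift on $L^2(\R_+)$ if $\alpha\in(0,1)$ \cite{W2,W3}. For $\alpha>0$, bounds on $CR(\lambda,A)^{1+\alpha}$ have since been shown to suffice for shifts on certain weighted spaces \cite{JRW} and under a hypercontractivity assumption \cite{JPPW}. Other weights are treated, for diagonal semigroups, in \cite{JPP,Kucik}.

These counterexamples leave open the possibility that the theorem of \cite{JP} has a weighted version with some other weight or some other resolvent bound. To include all such versions, let $k\ge1$ be real and let $\varphi:(0,\infty)\to[0,\infty)$ be any function. The pair $(k,\varphi)$ is called a \emph{growth test} for $w$ on a class of semigroups if, for every semigroup in the class and every $C$, $w$-admissibility is equivalent to
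\begin{equation}\label{test}
K(C):=\sup_{\lambda\in\Cp}\varphi(\re\lambda)\|CR(\lambda,A)^k\|<\infty .
\end{equation}
In \S\ref{sec:cts} it is shown that, on any class containing the right shift, a growth test exists only when $w$-admissibility is admissibility or finite-time admissibility (Theorem \ref{main}). In particular, a non-integrable weight has a growth test if and only if
\[
w\in L^\infty\quad\text{and}\quad \inf_{t>0}\frac1t\int_0^tw(s)\,ds>0 .
\]
Thus the conjecture fails for every unbounded weight, however slow its growth. For decreasing weights, the counterexample can be taken to be a unitary group (Theorem \ref{unitary}).

It is then natural to ask what must be added to (\ref{weiss}). This is answered in \S\ref{sec:crit} for all decreasing weights and all contraction semigroups (Theorem \ref{criterion}). For $w(t)=t^\alpha$ with $\alpha\in(-1,0)$, the answer is that $C$ is $w$-admissible if and only if there is a constant $B$ with
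\begin{equation}\label{power}
\int_{\Cp}\frac{(\re\lambda)^{1-\alpha}\|CR(\lambda,A)\|^4}{|\lambda+\bar\zeta|^2}\dA(\lambda)\le B\|CR(\zeta,A)\|^2,\qquad\zeta\in\Cp,
\end{equation}
where $\mathcal A$ is area measure. This is an operator analogue of the pointwise conditions on potentials used by Maz'ya and Verbitsky \cite{MV} and by Kalton and Verbitsky \cite{KV}. For $\alpha\in(0,1)$ there is no criterion that depends only on the order of magnitude of $\|CR(\lambda,A)\|$.

In discrete time the unweighted theorem is due to Harper \cite{Harper}, and the counterexamples for $(1+n)^\alpha$ are in \cite{W2}. It is shown in \S\ref{sec:dis} that a sequence $w_n\ge0$ has a growth test on the class of contractions if and only if it is summable, or is bounded and satisfies $\liminf N^{-1}\sum_{n<N}w_n>0$. A discrete form of the criterion for decreasing weights is also given.

Throughout, $\lambda=\sigma+i\xi$, $\hat f(\eta)=\int e^{-it\eta}f(t)\,dt$, and `decreasing' is meant in the weak sense. The symbols $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants. In \S\ref{sec:cts} these constants depend only on $w$, $k$ and $\varphi$.

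\section{Counterexamples to the continuous conjecture for arbitrary weights}\label{sec:cts}
Call $v$ \emph{almost decreasing} if $v(b)\lesssim v(a)$ for $0<a\le b$. This holds whenever $w$ is decreasing, and it implies that $W>0$ on $(0,\infty)$.

\begin{lemma}\label{nec}
If $v$ is almost decreasing and $C$ is $w$-admissible, then $(\ref{weiss})$ holds.
\end{lemma}
\begin{proof}
Let $x\in D(A)$ be a unit vector. Applying (\ref{adm}) to $T(s)x$ and integrating over $s\in[0,2L]$ gives
\[
W(L)\int_L^{2L}|CT(t)x|^2dt\le2LM^2,\qquad L>0.
\]
Now take $L=1/\sigma$. By Cauchy--Schwarz on each interval $[2^jL,2^{j+1}L]$, and since $W(2^jL)\gtrsim\min(1,2^j)W(L)$,
\[
|CR(\lambda,A)x|\lesssim M\sum_{j\in\mathbb Z}\frac{e^{-2^j}2^jL}{W(2^jL)^{1/2}}\lesssim\frac{ML}{W(L)^{1/2}}.\qedhere
\]
\end{proof}

\subsubsection*{The right shift}
Let $(T(t))_{t\geq 0}$ be the right shift on $L^2(\R_+)$. A function $c\in L^2(\R_+)$ defines the functional $Cx=\int cx$, whose constants will be written $M(c)$ and $K(c)$. Put
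\[
(H_cx)(t):=\int_0^\infty c(t+s)x(s)\,ds,\qquad e_\lambda(t):=\frac{t^{k-1}e^{-\lambda t}}{\Gamma(k)}\one_{[0,\infty)}(t).
\]
Since $R(\lambda,A)^k=\int e_\lambda(t)T(t)\,dt$,
\[
CT(t)x=(H_cx)(t),\qquad\|CR(\lambda,A)^k\|=\|H_ce_\lambda\|_2 .
\]
With $L=1/\sigma$, the kernel satisfies
\begin{equation}\label{kernel}
|e_\lambda(t)|\lesssim t^{k-1},\quad\|e_\lambda\|_1=L^k,\quad\|e_\lambda\|_2^2\lesssim L^{2k-1},\quad|\hat e_\lambda(\eta)|=|\lambda+i\eta|^{-k}.
\end{equation}
The first step is to show that a growth test forces some regularity on $W$.

\begin{lemma}\label{reduce}
Suppose that $(k,\varphi)$ is a growth test for $w$ on the right shift. Then
\begin{equation}\label{MK}
M(c)\asymp K(c),\qquad c\in L^2(\R_+).
\end{equation}
Moreover, if $\Phi(L):=\int_0^\infty w(t)e^{-2t/L}dt$, then $0<W(L)\asymp\Phi(L)\asymp W(2L)$ and
\begin{equation}\label{phi}
\varphi(1/L)^2\lesssim L^{-2k}W(L),\qquad L>0.
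\end{equation}
\end{lemma}
\begin{proof}
Give $\mathcal L(D(A),\mathbb C)$ the complete norm $\|C\|_*:=\|CR(1,A)\|$. Both $M$ and $K$ are suprema of continuous seminorms on this space, and they are finite on the same subspace. That subspace is complete in each of the norms $M+\|\cdot\|_*$ and $K+\|\cdot\|_*$, so these norms are equivalent by the closed graph theorem. Replacing $c(t)$ by $e^{i\eta t}c(t)$ changes neither $M$ nor $K$. It changes $\|C\|_*$ to $\|R(1+i\eta,A^*)\bar c\|$, which tends to $0$ as $\eta\to\infty$. This proves (\ref{MK}).

If $c=\one_{[0,1]}$, then $M(c)^2\le W(1)$ and $H_ce_\sigma\gtrsim(1+\sigma)^{-k}$ on $[0,\frac12]$. Hence $\varphi(\sigma)\lesssim(1+\sigma)^k$. The unit vectors $f_L(t):=(2/L)^{1/2}e^{-t/L}$ therefore satisfy
\[
M(f_L)^2=\Phi(L),\qquad K(f_L)=\sup_{\sigma>0}\varphi(\sigma)(\sigma+1/L)^{-k}<\infty .
\]
As $K(f_{2L})\le2^kK(f_L)$, it follows that $\Phi$ is finite and that $\Phi(2L)\le D\Phi(L)$ for a constant $D$. For $a\ge1$,
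\[
\Phi(L)\le W(aL)+e^{-a}\Phi(2L).
\]
Fixing $a$ with $De^{-a}\le\frac12$ gives $\Phi(L)\le2W(aL)\le2e^2\Phi(aL)\lesssim\Phi(L)$. Thus $W\asymp\Phi>0$. Finally, (\ref{phi}) follows by taking $\sigma=1/L$ in the formula for $K(f_L)$.
\end{proof}

The next result excludes growth of $v$. It is modelled on the familiar lacunary series which belong to the Bloch space but not to $BMOA$. The gap between these spaces is also the source of the shift counterexample in \cite{W2}.

\begin{proposition}\label{lac}
If $w$ has a growth test on the right shift, then $v$ is almost decreasing.
\end{proposition}
\begin{proof}
By Lemma \ref{reduce} there is $Q\ge2$ such that $v(t')<Qv(t)$ whenever $t\le t'\le2t$. Suppose that $v$ is not almost decreasing and let $m\in\mathbb N$. Choose $a<b$ with $v(b)>Q^mv(a)$. For $1\le j\le m$, let $t_j$ be the least $t\ge a$ at which the continuous function $v$ equals $Q^jv(a)$. Then
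\begin{equation}\label{records}
t_{j+1}>2t_j,\qquad W(t_{j+1})>2W(t_j),\qquad v\le v(t_j)\ \text{on}\ [a,t_j].
\end{equation}
None of the constants below depends on $m$ or $a$.

First let $f:=\sum_jW(t_j)^{-1/2}f_{t_j}$, so that
\[
(H_fx)(t)=\sum_j\langle x,f_{t_j}\rangle W(t_j)^{-1/2}e^{-t/t_j}.
\]
For $i\le j$, $\langle f_{t_i},f_{t_j}\rangle\lesssim2^{(i-j)/2}$ and
\[
\int_0^\infty\frac{w(t)e^{-t/t_i-t/t_j}}{(W(t_i)W(t_j))^{1/2}}\,dt\le\frac{\Phi(2t_i)}{(W(t_i)W(t_j))^{1/2}}\lesssim2^{(i-j)/2}.
\]
Both Gram matrices are thus uniformly bounded, so $K(f)\asymp M(f)\lesssim1$. Since $H_fe_\sigma=\sum_jW(t_j)^{-1/2}(\sigma+1/t_j)^{-k}f_{t_j}$ is a sum of positive functions,
\begin{equation}\label{phisum}
\varphi(1/L)^2\sum_{t_j\le L}\frac{t_j^{2k}}{W(t_j)}\lesssim1,\qquad L>0.
\end{equation}

Next, $[0,t_j]$ is covered by at most $2t_j/a$ consecutive intervals of length $a$. Hence there is a multiple $\tau_j\in[0,t_j]$ of $a$ with $\int_{\tau_j}^{\tau_j+a}w\ge av(t_j)/2$. Define
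\[
c_j:=a^{-1}v(t_j)^{-1/2}\one_{[\tau_j,\tau_j+2a)},\qquad c:=\sum_{j=1}^mc_j,\qquad x:=a^{-1/2}\one_{[0,a)}.
\]
Each $H_{c_j}x$ is nonnegative and equals $(av(t_j))^{-1/2}$ on $[\tau_j,\tau_j+a)$. Therefore $M(c)^2\ge m/2$.

To estimate $K(c)$, fix $\lambda$ and put $L=1/\sigma$. By (\ref{kernel}),
\[
|H_{c_j}e_\lambda|\lesssim t_j^kW(t_j)^{-1/2}\cdot t_j^{-1/2}\one_{[0,3t_j]} .
\]
The functions $t_j^{-1/2}\one_{[0,3t_j]}$ have a uniformly bounded Gram matrix, so
\[
\Big\|\sum_{t_j\le L}H_{c_j}e_\lambda\Big\|_2^2\lesssim\sum_{t_j\le L}\frac{t_j^{2k}}{W(t_j)} .
\]
For the remaining terms put $L':=\max(L,a)$. Young's inequality gives
\[
\|H_{c_j}e_\lambda\|_2^2\le\min\big(\|c_j\|_1\|e_\lambda\|_2,\|c_j\|_2\|e_\lambda\|_1\big)^2\lesssim\frac{L^{2k}}{L'v(t_j)} .
\]
The numbers $v(t_j)$ with $t_j>L$ increase geometrically and, by (\ref{records}), are at least $v(L')$. Hence
\[
\Big\|\sum_{t_j>L}H_{c_j}e_\lambda\Big\|_2^2\lesssim\frac{L^{2k}}{W(L')}\le\frac{L^{2k}}{W(L)} .
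\]
By (\ref{phi}) and (\ref{phisum}), $K(c)\lesssim1$. For large $m$ this contradicts (\ref{MK}).
\end{proof}

\subsubsection*{Random Cantor sets}
It remains to exclude decay of $v$. Sets of small capacity are the standard way to defeat a one-box condition, see \cite{W2,EKMR}. An irregular weight might avoid the frequencies at which a given Cantor measure has large Fourier transform, and so the set will be chosen at random.

A \emph{chain of length $m$} is a sequence $L_0<\dots<L_m$ of integer powers of $2$ with
\[
W(L_j)\ge2W(L_{j-1}),\qquad v(L_j)\le\tfrac14v(L_{j-1}),\qquad1\le j\le m.
\]

\begin{lemma}\label{cantor}
Suppose that $v$ is almost decreasing and that there is a chain of length $m$. Then there is a bounded function $g\ge0$, supported in $[0,1/L_0]$, such that
\begin{itemize}
\item[(i)] $\int_Ig\lesssim1/W(1/|I|)$ for every bounded interval $I$;
\item[(ii)] $\int_0^\infty w(t)|\hat g(t)|^2dt\ge\frac m{16}\int g>0$.
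\end{itemize}
\end{lemma}
\begin{proof}
Let $N_j$ be the power of $2$ with $W(L_j)/W(L_0)\le N_j<2W(L_j)/W(L_0)$, and let $n_j:=N_j/N_{j-1}$. By the definition of a chain, $n_j\ge2$ and $2n_j\le L_j/L_{j-1}$.

Random sets $E_j$, each consisting of $N_j$ dyadic intervals of length $1/L_j$, are defined as follows. Start with $E_0=[0,1/L_0)$. Divide each interval of $E_{j-1}$ into $2n_j$ equal \emph{cells}. Select $n_j$ of these cells, and in each selected cell keep one dyadic interval of length $1/L_j$. All choices are uniform and independent. If $\mu_j$ is normalised Lebesgue measure on $E_j$, then $(\hat\mu_j(t))_j$ is a martingale for each $t$.

The Fourier transform of the uniform probability measure on an interval of length $1/L_j$ has modulus
\[
s_j(t):=\left|\frac{\sin(t/(2L_j))}{t/(2L_j)}\right|.
\]
Let $\theta_j(t)$ be the corresponding quantity for a cell of stage $j$. By the triangle inequality, $s_{j-1}\le\theta_j\le s_j$. Given $E_{j-1}$, the variable $\hat\mu_j(t)$ is the mean of $N_{j-1}$ independent variables, one for each interval of $E_{j-1}$. Each of them has variance
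\[
\frac{s_j^2-\theta_j^2}{n_j}+\frac{\theta_j^2-s_{j-1}^2}{2n_j-1}\ge\frac{s_j^2-s_{j-1}^2}{2n_j}.
\]
Here the first term comes from the choices inside the cells. The second is the variance of the mean of $n_j$ out of $2n_j$ numbers sampled without replacement. Martingale differences are orthogonal and $N_{j+1}\ge2N_j$, so
\begin{equation}\label{moment}
\mathbb E|\hat\mu_m(t)|^2\ge s_0^2+\sum_{j=1}^m\frac{s_j^2-s_{j-1}^2}{2N_j}\ge\sum_{j=0}^m\frac{s_j^2}{4N_j}\ge\sum_{j=0}^m\frac{\one_{[0,L_j]}(t)}{8N_j}.
\end{equation}
Consequently $\int w|\hat\mu_m|^2\ge mW(L_0)/16$ for some realisation. If $g$ is the density of $\mu_m/W(L_0)$, then (ii) holds.

For (i), let $|I|=1/L$. The case $L\le L_0$ is immediate. If $L_{j-1}\le L\le L_j$, then $I$ meets at most $2n_jL_{j-1}/L+2$ cells of stage $j$, each of $\mu_m$-measure at most $1/N_j$. Hence
\[
\int_Ig\le\frac2{Lv(L_{j-1})}+\frac2{W(L_j)}\lesssim\frac1{W(L)}.
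\]
If $L\ge L_m$, it suffices to note that $g\le1/v(L_m)\lesssim1/v(L)$.
\end{proof}

\begin{proposition}\label{linear}
If $w$ has a growth test on the right shift, then $w\in L^\infty$ and
\begin{equation}\label{two}
W(t)\asymp t\quad(t>0)\qquad\text{or}\qquad W(t)\asymp\min(t,1)\quad(t>0).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{lac}, $v$ is almost decreasing. Given a chain of length $m$, take $g$ from Lemma \ref{cantor} and let $\gamma$ be the Fourier transform of $(g/2\pi)^{1/2}$. Then
\[
\|\gamma\|_2^2=\int g,\qquad\int_\R\gamma(t+s)\overline{\gamma(s)}\,ds=\hat g(t).
\]
Define $c_\tau(t):=\gamma(t-\tau)$ for $t\ge0$. Plancherel's theorem, followed by property (i) on consecutive intervals of length $\sigma=1/L$, gives
\[
\|H_{c_\tau}e_\lambda\|_2^2\le\int\frac{g(\eta)\,d\eta}{|\lambda+i\eta|^{2k}}\lesssim\frac{L^{2k}}{W(L)}\sum_{l\in\mathbb Z}(1+|l|)^{-2k}.
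\]
By (\ref{MK}) and (\ref{phi}), $M(c_\tau)\lesssim1$. As $\tau\to\infty$, $H_{c_\tau}\bar c_\tau\to\hat g$ pointwise, and Fatou's lemma yields $\int w|\hat g|^2\lesssim\int g$. By (ii), the lengths of chains are bounded.

If $v$ were unbounded on $(0,1]$, then $v(t)\to\infty$ and $W(t)\to0$ as $t\to0$, which would give arbitrarily long chains. So $v\asymp1$ on $(0,1]$. Long chains would also exist if $W(t)\to\infty$ and $v(t)\to0$ as $t\to\infty$. So either $W$ is bounded or $v\asymp1$ on $[1,\infty)$, which proves (\ref{two}).

In both cases (\ref{phi}) gives $\varphi(1/L)^2\lesssim L^{1-2k}$. For $\tau\ge0$ and $a>0$, the function $c=a^{-1}\one_{[\tau,\tau+2a)}$ then has $K(c)\lesssim1$, by (\ref{kernel}) and Young's inequality. Testing on $a^{-1/2}\one_{[0,a)}$ gives $a^{-1}\int_\tau^{\tau+a}w\le M(c)^2\lesssim1$. Hence $w\in L^\infty$.
\end{proof}

\subsubsection*{The counterexamples}
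The main result of this section now follows.

\begin{theorem}\label{main}
Let $w$ be any weight and let $\mathcal C$ be a class of contraction semigroups which contains the right shift on $L^2(\R_+)$.
\begin{itemize}
\item[(i)] The weight $w$ has a growth test on $\mathcal C$ if and only if $w$-admissibility coincides throughout $\mathcal C$ with admissibility, or coincides throughout $\mathcal C$ with finite-time admissibility.
\item[(ii)] If $w\notin L^1$, this happens if and only if $w\in L^\infty$ and $W(t)\asymp t$.
\item[(iii)] If $w\in L^1$, the conditions $w\in L^\infty$ and $W(t)\asymp\min(t,1)$ are necessary. They are sufficient if $w$ has a decreasing integrable majorant.
\end{itemize}
\end{theorem}
\begin{proof}
For the weights $1$ and $\one_{[0,1]}$, (\ref{adm}) is equivalent to (\ref{weiss}). This follows from Lemma \ref{nec} and the theorem of \cite{JP}, applied in the second case to $A-I$. The `if' part of (i) is proved.

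Suppose that $(k,\varphi)$ is a growth test on $\mathcal C$. Proposition \ref{linear} gives (\ref{two}) and the necessity in (ii) and (iii). By Lemma \ref{nec}, $w$-admissibility implies (\ref{weiss}). Conversely, (\ref{weiss}), (\ref{phi}) and $\|R(\lambda,A)^{k-1}\|\le\sigma^{1-k}$ imply that $K(C)<\infty$. So on $\mathcal C$, $w$-admissibility is equivalent to (\ref{weiss}). By (\ref{two}), condition (\ref{weiss}) for $w$ is the same as for $1$ or for $\one_{[0,1]}$. This completes (i).

If $w\in L^\infty$ and $W(t)\asymp t$, then admissibility implies $w$-admissibility. The latter implies (\ref{weiss}) by Lemma \ref{nec}, and hence admissibility. The same argument with finite-time admissibility completes (iii), since there $\sum_n\|w\|_{L^\infty[n,n+1]}<\infty$.
\end{proof}

Some extra hypothesis is needed for the sufficiency in (iii). If $w=\sum_{n\ge0}\one_{[n,n+2^{-n})}$, then point evaluation is finite-time admissible for the translations of $L^2(\R/\mathbb Z)$ but is not $w$-admissible. For general integrable weights, no explicit form of the condition in (i) is claimed.

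For decreasing weights the conjecture already fails for a fixed unitary group. This extends the conclusion of \cite{W2} for normal operators.

\begin{theorem}\label{unitary}
A decreasing weight $w$ has a growth test on the translation group of $L^2(\R)$ if and only if $w$ is bounded and either $\inf w>0$ or $w\in L^1$.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{main}. For necessity, define $H_c$ with $\R$ in place of $\R_+$. The proof of (\ref{MK}) is unchanged. If $c=L^{-1/2}\one_{[0,L)}$, then $|(H_cx)(t)|^2\le\int_{-t}^{L-t}|x|^2$, and so $M(c)^2\le W(L)$ because $w$ is decreasing. For $|\eta|\le1/(2L)$ one has $|\hat c(\eta)|\gtrsim L^{1/2}$ and $|\hat e_{1/L}(\eta)|\gtrsim L^k$, whence $\|H_ce_{1/L}\|_2\gtrsim L^k$. This proves (\ref{phi}). Since $v$ is decreasing, the proof of Proposition \ref{linear}, with $\gamma$ in place of $c_\tau$, gives (\ref{two}). For decreasing $w$ this is the stated condition.
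\end{proof}

\section{A resolvent criterion for decreasing weights}\label{sec:crit}
Let $w$ be decreasing, and let $\nu$ be the positive measure on $(0,\infty)$ for which
\[
w(t)=w(\infty)+\nu\big((0,1/t)\big)\qquad\text{for almost every }t>0.
\]
Write $N(\lambda):=\|CR(\lambda,A)\|^2$. The condition missing from (\ref{weiss}) turns out to be the existence of a constant $B$ such that
\begin{equation}\label{quartic}
\int_0^\infty\!\!\int_\R\frac{\sigma^2N(\sigma+i\xi)^2}{|\sigma+i\xi+\bar\zeta|^2}\,d\xi\,d\nu(\sigma)\le BN(\zeta),\qquad\zeta\in\Cp .
\end{equation}
Its necessity comes from testing (\ref{adm}) on the vectors which represent $CR(\zeta,A)$.

\begin{proposition}\label{necq}
If $C$ is $w$-admissible, then $(\ref{quartic})$ holds.
\end{proposition}
\begin{proof}
Define $x_\lambda\in X$ by $CR(\lambda,A)=\langle\cdot,x_\lambda\rangle$. By the resolvent identity, $x_\lambda-x_\zeta\in D(A^*)$ and $A^*(x_\lambda-x_\zeta)=\bar\lambda x_\lambda-\bar\zeta x_\zeta$. Fix $\zeta$ and put $p(\lambda):=(\lambda+\bar\zeta)CR(\lambda,A)x_\zeta$. Expanding the inequality $\re\langle A^*(x_\lambda-x_\zeta),x_\lambda-x_\zeta\rangle\le0$ gives
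\begin{equation}\label{accr}
\re p(\lambda)\ge\sigma N(\lambda)+(\re\zeta)N(\zeta)\ge\sigma N(\lambda).
\end{equation}

Since $w$ is bounded below near $0$, $C$ is finite-time admissible. By continuous extension from $D(A)$, the state $x_\zeta$ has an output $y$ with $\int w|y|^2\le M^2N(\zeta)$. For $\varepsilon>0$, the function $Y(t):=e^{-\varepsilon t}y(t)\one_{[0,\infty)}(t)$ lies in $L^2$ and
\[
p_\varepsilon(\eta):=p(\varepsilon+i\eta)=(\varepsilon+i\eta+\bar\zeta)\hat Y(\eta).
\]
The harmonic function $\re p$ is nonnegative, and $p(\sigma)/\sigma\to0$ as $\sigma\to\infty$. By the Herglotz representation, $\re p(\varepsilon+\lambda)$ is the Poisson integral of $\re p_\varepsilon$.

Fix $\sigma$ and let $\psi(t):=\max(1-\sigma|t|,0)^2$. With $\theta=\eta/\sigma$,
\[
\hat\psi(\eta)=\frac{4(\theta-\sin\theta)}{\sigma\theta^3}\asymp\frac\sigma{\sigma^2+\eta^2}.
\]
Therefore
\[
\re p(\varepsilon+\lambda)\lesssim|(\hat\psi*p_\varepsilon)(\xi)|=2\pi\big|(\varepsilon+i\xi+\bar\zeta)\widehat{\psi Y}(\xi)-\widehat{\psi'Y}(\xi)\big|,
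\]
where the convolution converges absolutely because $(1+|\eta|)\hat\psi\in L^2$. Divide by $|\varepsilon+\lambda+\bar\zeta|$, which is at least $\max(|\varepsilon+i\xi+\bar\zeta|,\sigma)$. Since $|\psi'|\le2\sigma$, Plancherel's theorem, (\ref{accr}) and Fatou's lemma as $\varepsilon\to0$ give
\[
\int_\R\frac{\sigma^2N(\lambda)^2}{|\lambda+\bar\zeta|^2}\,d\xi\lesssim\int_0^{1/\sigma}|y(t)|^2dt
\]
with an absolute constant. The integral of the right-hand side against $\nu$ is at most $\int w|y|^2\le M^2N(\zeta)$.
\end{proof}

\subsubsection*{Potentials}
For a positive measure $\mu$ on $\overline{\Cp}$ define
\[
P\mu(\lambda):=\int\frac{d\mu(z)}{|\lambda+\bar z|^2},\qquad\lambda\in\Cp .
\]
The following estimate is of a type familiar from the theory of trace inequalities, compare \cite{KV}.

\begin{lemma}\label{max}
Suppose that $0<P\mu<\infty$ and that $\rho$ is a positive measure on $\Cp$ with $P\rho\le P\mu$. Then, with an absolute constant,
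\[
\int\Big(\frac{P(h\mu)}{P\mu}\Big)^2d\rho\lesssim\int h^2d\mu,\qquad h\ge0.
\]
\end{lemma}
\begin{proof}
For $\re z\ge0$ one has $|\lambda+\bar z|^2\asymp\sigma^2+|\lambda-z|^2$. Hence, if $\Delta(\lambda,r)$ is the disc with centre $\lambda$ and radius $r$, every positive measure $\tau$ on $\overline{\Cp}$ satisfies
\[
P\tau(\lambda)\asymp\int_0^\infty\tau(\Delta(\lambda,r))\frac{r\,dr}{(\sigma^2+r^2)^2}.
\]
Let $q:=P(h\mu)/P\mu$. On the support of $\rho$,
\[
q(\lambda)\le\frac{P(h\mu)(\lambda)}{P\rho(\lambda)}\lesssim\sup_{r>0}\frac{(h\mu)(\Delta(\lambda,r))}{\rho(\Delta(\lambda,r))}.
\]
The measure $\rho$ is finite on bounded sets. The weak type inequality for the centred maximal function of one Radon measure with respect to another \cite[Theorem 2.19]{Mattila} gives $\rho\{q>s\}\lesssim s^{-1}\int h\,d\mu$. Also $q\le\|h\|_{L^\infty(\mu)}$, and Marcinkiewicz interpolation completes the proof.
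\end{proof}

The next lemma writes the output of an isometric semigroup as that of a normal semigroup, plus an error controlled by (\ref{weiss}). Green's formula is used for a related purpose, in the unweighted case, by Treil \cite{Treil}.

\begin{lemma}\label{model}
Let $(T(t))_{t\ge0}$ be the direct sum of a right shift of any multiplicity and a unitary group, and suppose that $(\ref{weiss})$ holds. Then there is a measure $\mu$ on $\overline{\Cp}$ with $P\mu\asymp N$ such that, for each $x\in D(A)$,
\[
CT(t)x=\int e^{-t\bar z}h(z)\,d\mu(z)+r(t),\qquad t>0,
\]
where $h\in L^1(\mu)$, $\|h\|_{L^2(\mu)}\le\|x\|$ and $\int_0^\infty w|r|^2\lesssim\|x\|^2$.
\end{lemma}
\begin{proof}
The function $N$ is the sum of the corresponding functions for the two summands. These can be treated separately, since the measures constructed for them will be carried by $i\R$ and by $\Cp$. In each case $\mu$ will be the image of a measure $\kappa$ under complex conjugation.

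For a unitary group, write $T(t)=\int_{i\R}e^{-tz}d\mathsf E(z)$ and $Cx=\langle(I-A)x,c\rangle$. Let $d\kappa:=|1+z|^2d\langle\mathsf Ec,c\rangle$, so that $N(\lambda)=\int|\lambda+z|^{-2}d\kappa$. The representation holds with $r=0$ and with $h$ the density of $(1+z)\,d\langle\mathsf Ex,c\rangle$ with respect to $\kappa$.

The Laplace transform identifies a shift with multiplication by $e^{-tz}$ on $H^2(\Cp;E)$, for some Hilbert space $E$. Write $u=\re z$. The norm is
\begin{equation}\label{LP}
\|x\|^2=\frac1{2\pi}\int_\R\|x(i\eta)\|_E^2\,d\eta=\frac2\pi\int_{\Cp}\|x'(z)\|_E^2\,u\dA .
\end{equation}
Here $Cx=\langle(1+z)x,c\rangle$ for some $c\in H^2(\Cp;E)$. Define
\[
b(z):=(1-z)c(z),\qquad d\kappa:=\tfrac2\pi\|b'(z)\|_E^2\,u\dA .
\]
The functional $CR(\lambda,A)$ is represented by $(b(z)-b(\bar\lambda))/(\bar\lambda-z)$. Expand $b=\sum\beta_n\chi^n$ in the conformal variable $\chi=(z-\bar\lambda)/(z+\lambda)$, for which $1-|\chi|^2=4\sigma u/|z+\lambda|^2$. This gives
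\begin{equation}\label{garsia}
N(\lambda)=\frac1{2\sigma}\sum_{n\ge1}\|\beta_n\|_E^2\asymp\frac1{2\sigma}\sum_{n\ge1}\frac n{n+1}\|\beta_n\|_E^2=\int\frac{d\kappa(z)}{|\lambda+z|^2}.
\end{equation}

Next,
\begin{equation}\label{green}
Cx=\frac2\pi\int\langle x',b'\rangle_E\,u\dA,\qquad x\in D(A),
\end{equation}
and the integral converges absolutely. To see this, note that $(1+z)x'=((1+z)x)'-x$. By (\ref{LP}) and Hardy's inequality, $\int|1+z|^2\|x'\|_E^2\,u\dA<\infty$. By (\ref{garsia}), $\int|1+z|^{-2}d\kappa\le N(1)=\|c\|^2$. So both sides of (\ref{green}) are continuous in $c$. They agree for the dense set of $c$ with $b\in H^2(\Cp;E)$, by polarisation of (\ref{LP}).

Applying (\ref{green}) to $e^{-tz}x$ gives $CT(t)x=\int e^{-tz}h\,d\kappa+r(t)$, where
\[
h:=\frac{\langle x',b'\rangle_E}{\|b'\|_E^2},\qquad r(t):=-\frac{2t}\pi\int e^{-tz}\langle x,b'\rangle_E\,u\dA .
\]
Then $h\in L^1(\kappa)$, and $\|h\|_{L^2(\kappa)}\le\|x\|$ by (\ref{LP}). Since $(1+z)x\in H^2(\Cp;E)$, the integral defining $r$ converges absolutely and locally uniformly for $t>0$.

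Let $f$ be bounded with compact support in $(0,\infty)$, and let $F$ be its Laplace transform. By Fubini and Cauchy--Schwarz,
\[
\Big|\int fr\,dt\Big|^2\lesssim\int\frac{|F'(z)|^2u}{v(1/u)}\dA\cdot\int\|x(z)\|_E^2\,v(1/u)\,d\kappa .
\]
As $v$ decreases and $W$ increases, $v(1/u)\ge\min(1,ut)v(t)$. So the first factor equals
\[
2\pi\int_0^\infty|f(t)|^2t^2\int_0^\infty\frac{ue^{-2ut}}{v(1/u)}\,du\,dt\lesssim\int_0^\infty\frac{|f(t)|^2}{v(t)}\,dt .
\]
By (\ref{garsia}) and (\ref{weiss}), a square of side $\ell$ based on $i\R$ has $\kappa$-measure $\lesssim1/W(1/\ell)$. On this square $v(1/u)\le\ell W(1/\ell)$. Thus $v(1/u)\,d\kappa$ is a Carleson measure, and the Carleson embedding theorem, applied to each coordinate of $x$, bounds the second factor by a multiple of $\|x\|^2$. By duality, $\int w|r|^2\le\int v|r|^2\lesssim\|x\|^2$.
\end{proof}

\subsubsection*{The criterion}
The pieces can now be put together.

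\begin{theorem}\label{criterion}
Let $w$ be a decreasing weight, let $A$ generate a contraction semigroup on a Hilbert space and let $C\in\mathcal L(D(A),\mathbb C)$. Then $C$ is $w$-admissible if and only if both $(\ref{weiss})$ and $(\ref{quartic})$ hold.
\end{theorem}
\begin{proof}
Necessity is given by Lemma \ref{nec} and Proposition \ref{necq}. Suppose that both conditions hold and that $C\ne0$.

As in \cite{JP}, the first step is a dilation. There is an isometric $C_0$-semigroup $(\tilde T(t))_{t\geq 0}$ on a Hilbert space $\tilde X\supset X$ with $\Pi\tilde T(t)=T(t)\Pi$, where $\Pi$ is the orthogonal projection onto $X$. It is the direct sum of a right shift and a unitary group \cite[Chapters I and III]{SNF}. If $\tilde A$ is its generator, then $\|C\Pi R(\lambda,\tilde A)\|=\|CR(\lambda,A)\|$. For $x\in D(A)$, the vectors $x_n:=nR(n,\tilde A)x$ satisfy $\|x_n\|\le\|x\|$ and $\Pi x_n\to x$ in $D(A)$. By Fatou's lemma, $M(C)\le M(C\Pi)$. It may therefore be assumed that Lemma \ref{model} applies.

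If $w(\infty)>0$, then (\ref{weiss}) and \cite{JP} show that $C$ is admissible. So it remains to treat the weight $w-w(\infty)$, which is at most $e^2\int e^{-2\sigma t}d\nu(\sigma)$. By Lemma \ref{model}, it is enough to prove that
\[
J:=\int_0^\infty\!\!\int_0^\infty e^{-2\sigma t}\Big|\int e^{-t\bar z}h\,d\mu\Big|^2dt\,d\nu(\sigma)\lesssim\int|h|^2d\mu
\]
for $h\in L^1(\mu)\cap L^2(\mu)$. By linearity, assume that $h\ge0$. With $u=\re z$ and $u'=\re z'$, integration in $t$ and taking real parts give
\[
J=\iiint\frac{2\sigma+u+u'}{|2\sigma+z+\overline{z'}|^2}\,h(z)h(z')\,d\mu(z)\,d\mu(z')\,d\nu(\sigma).
\]
Let $J_1$ be the part of this integral on which $\sigma\ge\max(u,u')$, let $J_2$ be the rest, and put $q:=P(h\mu)/P\mu$.

By the semigroup property of the Poisson kernel, the fraction above equals
\[
\frac1\pi\int_\R\frac{\sigma+u}{|\lambda+\bar z|^2}\cdot\frac{\sigma+u'}{|\lambda+\overline{z'}|^2}\,d\xi .
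\]
Hence $J_1\lesssim\int q^2d\rho$, where $d\rho(\lambda):=\sigma^2P\mu(\lambda)^2d\xi\,d\nu(\sigma)$. Since $P\mu\asymp N$, condition (\ref{quartic}) says that $P\rho\lesssim P\mu$. Lemma \ref{max} gives $J_1\lesssim\int h^2d\mu$.

In $J_2$ it suffices by symmetry to consider $u'\le u$. Then $\sigma<u$ and the fraction is at most $4u/|z+\overline{z'}|^2$. Since $\nu((0,u))\le v(1/u)=uW(1/u)$, condition (\ref{weiss}) gives
\[
J_2\lesssim\int_{\Cp}u^2W(1/u)P\mu(z)\,q(z)h(z)\,d\mu(z)\lesssim\int_{\Cp}qh\,d\mu .
\]
Cauchy--Schwarz and Lemma \ref{max}, with $\rho$ the restriction of $\mu$ to $\Cp$, complete the proof.
\end{proof}

\begin{corollary}\label{powers}
Let $w(t)=t^\alpha$.
\begin{itemize}
\item[(i)] If $\alpha\in(-1,0)$, then for every contraction semigroup, $C$ is $w$-admissible if and only if $(\ref{power})$ holds.
\item[(ii)] If $\alpha\in(0,1)$ and $\varepsilon>0$, there are contractive systems $(A_1,C_1)$ and $(A_2,C_2)$, of which only the first is $w$-admissible, such that
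\[
1\le\frac{\|C_2R(\lambda,A_2)\|}{\|C_1R(\lambda,A_1)\|}\le1+\varepsilon,\qquad\lambda\in\Cp .
\]
\end{itemize}
\end{corollary}
\begin{proof}
(i) Here $d\nu=|\alpha|\sigma^{-1-\alpha}d\sigma$, so (\ref{quartic}) is (\ref{power}). By the resolvent identity, $N(\zeta)\le\frac94N(\lambda)$ on the disc $|\lambda-\zeta|\le\frac12\re\zeta$. Restricting the integral in (\ref{power}) to this disc gives (\ref{weiss}).

(ii) Let $d\mu=(\re z)^{\alpha-1}d\mathcal A$, let $A_1$ be multiplication by $-z$ on $L^2(\Cp,\mu)$ and let $C_1x=\int x\,d\mu$. Then $\|C_1R(\lambda,A_1)\|^2$ is a positive multiple of $\sigma^{\alpha-1}$, and $C_1$ is $w$-admissible by the result of \cite{W1} for normal operators. By \cite{W3}, the generator $A_0$ of the right shift has a functional $C_0$ which satisfies (\ref{weiss}) and is not $w$-admissible. Take $A_2=A_1\oplus A_0$ and $C_2=(C_1,\delta C_0)$ with $\delta>0$ small.
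\end{proof}

\section{Counterexamples to the discrete conjecture for arbitrary weights}\label{sec:dis}
Let $(w_n)_{n\ge0}$ be any nonnegative sequence, let $A\in\mathcal L(X)$ be a contraction and let $C\in X^*$. Then $C$ is \emph{discrete $w$-admissible} if
\[
\sum_{n=0}^\infty w_n|CA^nx|^2\le M^2\|x\|^2,\qquad x\in X.
\]
Growth tests are defined as before, with $\varphi:[0,1)\to[0,\infty)$ and with (\ref{test}) replaced by
\[
K(C):=\sup_{z\in\D}\varphi(|z|)\|C(I-zA)^{-k}\|<\infty .
\]
Since $C$ is bounded, there is no loss in assuming that $w_0\ge1$ and $\varphi(0)\ge1$. The functions $W$ and $v$ will be those of the step weight $w(t):=w_{\lfloor t\rfloor}$. Positive results are transferred from continuous time by a known construction, which interpolates a contraction by a semigroup (see \cite{BS}).

\begin{lemma}\label{susp}
There are a contraction semigroup, with generator $\tilde A$, and a functional $\tilde C\in\mathcal L(D(\tilde A),\mathbb C)$ such that, for every sequence $w$, $\tilde C$ is $w$-admissible if and only if $C$ is discrete $w$-admissible. Moreover,
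\[
2\sigma\|\tilde CR(\lambda,\tilde A)\|^2=(1-|z|^2)\|C(I-zA)^{-1}\|^2,\qquad z=e^{-\lambda}.
\]
\end{lemma}
\begin{proof}
Extend $x\in L^2([0,1);X)$ to $\R_+$ by $x(n+s):=A^nx(s)$, and put $(\tilde T(t)x)(s):=x(s+t)$. This is a contraction semigroup, and $D(\tilde A)$ consists of the $H^1$ functions with $x(1)=Ax(0)$. Let $\tilde Cx:=Cx(0)$. For $x\in D(\tilde A)$,
\begin{align*}
\int_0^\infty w(t)|\tilde C\tilde T(t)x|^2dt&=\int_0^1\sum_nw_n|CA^nx(s)|^2ds,\\
\tilde CR(\lambda,\tilde A)x&=\int_0^1e^{-\lambda s}C(I-e^{-\lambda}A)^{-1}x(s)\,ds .
\end{align*}
Both claims follow, since $D(\tilde A)$ contains $\psi(s)x_0$ for all $\psi\in C_c^\infty(0,1)$ and $x_0\in X$.
\end{proof}

\begin{theorem}\label{dismain}
For any nonnegative sequence $w$ the following are equivalent:
\begin{itemize}
\item[(i)] $w$ has a growth test on the unilateral shift;
\item[(ii)] $w$ has a growth test on the class of all Hilbert space contractions;
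\item[(iii)] either $\sum w_n<\infty$, or $\sup w_n<\infty$ and $\liminf_{N\to\infty}\frac1N\sum_{n<N}w_n>0$.
\end{itemize}
In the first case of {\rm(iii)} every functional is discrete $w$-admissible. In the second, discrete $w$-admissibility is unweighted discrete admissibility. If $w$ is decreasing, the bilateral shift may be used in {\rm(i)}.
\end{theorem}
\begin{proof}
The summable case of (iii) is trivial. In the second case $W(t)\asymp t$, so Lemma \ref{susp} and Theorem \ref{main} show that discrete $w$-admissibility is equivalent both to the unweighted property and to $\sup_z(1-|z|^2)^{1/2}\|C(I-zA)^{-1}\|<\infty$. Thus (iii) implies (ii), and clearly (ii) implies (i).

Assume (i). The argument of \S\ref{sec:cts} is repeated on $\ell^2(\mathbb Z_+)$, with sums in place of integrals over time and with all scales at least $1$. For $z\in\D$, put $L:=1/(1-|z|)$ and let $e_z$ be the sequence of Taylor coefficients of $s\mapsto(1-zs)^{-k}$. Then $\|C(I-zA)^{-k}\|=\|H_ce_z\|_2$, and (\ref{kernel}) becomes
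\[
|e_z(n)|\lesssim(1+n)^{k-1},\quad\|e_z\|_1=L^k,\quad\|e_z\|_2^2\lesssim L^{2k-1},\quad|\hat e_z(\eta)|=|1-ze^{-i\eta}|^{-k}.
\]
The three steps are modified as follows.

\emph{Lemma \ref{reduce}.} Both $M(c)$ and $K(c)$ dominate $\|c\|_2$, so the closed graph theorem gives (\ref{MK}) directly. Taking $c=\one_{\{0\}}$ shows that $\varphi$ is bounded. For $L\geq1$, the unit vectors $f_L(n):=(1-e^{-2/L})^{1/2}e^{-n/L}$ satisfy
\[
M(f_L)^2=\Phi(L):=\sum_nw_ne^{-2n/L},\qquad H_{f_L}e_z=(1-ze^{-1/L})^{-k}f_L .
\]
Since $1-|z|e^{-1/L}\asymp1-|z|+1/L$, it follows as before that $\Phi$ is finite, that $W(L)\asymp\Phi(L)\asymp W(2L)$ for $L\ge1$, and that $\varphi(1-1/L)^2\lesssim L^{-2k}W(L)$.

\emph{Proposition \ref{lac}.} The function $v$ is constant on $(0,1]$, and $v(\lceil a\rceil)\asymp v(a)$. So $a$ may be taken to be a positive integer. The numbers $\tau_j$ are then integers, and the same estimates hold for the restrictions of $c_j$ and $x$ to $\mathbb Z_+$. Hence $v$ is almost decreasing.

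\emph{Proposition \ref{linear}.} For a chain with $L_0\ge1$, the function $g$ is supported in $[0,1]$ and may be regarded as a function on $\R/2\pi\mathbb Z$. Summing (\ref{moment}) against $w_n$ gives Lemma \ref{cantor} with $\sum w_n|\hat g(n)|^2$ in (ii). Restrict $\gamma$ to $\mathbb Z$, take $\tau\in\mathbb N$ and use Parseval's identity in place of Plancherel's theorem. It follows that such chains have bounded length. So either $W$ is bounded or $W(t)\asymp t$. In the latter case, $c=\one_{\{n\}}$ has $K(c)\lesssim1$ and $M(c)^2\ge w_n$, so $w$ is bounded. This proves (iii).

For decreasing $w$ and the bilateral shift, the bound on $\varphi$ is obtained as in Theorem \ref{unitary}, from the normalised indicator of $\{0,\dots,\lceil L\rceil-1\}$. Since $v$ is decreasing, the last step then applies with $\gamma$ in place of $c_\tau$.
\end{proof}

Finally, the criterion of \S\ref{sec:crit} has the following discrete form.

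\begin{theorem}\label{discrit}
Let $(w_n)_{n\geq 0}$ be decreasing, let $A$ be a contraction and let $C\in X^*$. Put $G(z):=\|C(I-zA)^{-1}\|^2$. Then $C$ is discrete $w$-admissible if and only if
\[
\sup_{z\in\D}(1-|z|)^2\,W\Big(\frac1{1-|z|}\Big)G(z)<\infty
\]
and there is a constant $B$ such that
\[
\sum_{n=1}^\infty\frac{w_{n-1}-w_n}{n^2}\int_0^{2\pi}\frac{G(e^{-1/n+i\theta})^2}{|1-\bar\omega e^{-1/n+i\theta}|^2}\,d\theta\le BG(\omega),\qquad\omega\in\D .
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{criterion} to the system of Lemma \ref{susp}. With $z=e^{-\lambda}$ one has $v(1/\sigma)\asymp v(1/(1-|z|))$, so (\ref{weiss}) is the first condition. The step weight has $\nu=\sum_{n\ge1}(w_{n-1}-w_n)\delta_{1/n}$. If $\omega=e^{-\zeta}$, $a=\re\zeta$ and $\sigma\le1$, periodisation of the Poisson kernel gives
\[
\sum_{l\in\mathbb Z}\frac a{|\lambda+\bar\zeta+2\pi il|^2}=\frac{a(1-e^{-2(\sigma+a)})}{2(\sigma+a)|1-\bar\omega z|^2}\asymp\frac{1-|\omega|^2}{|1-\bar\omega z|^2}.
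\]
Also $1-|z|^2\asymp1/n$ when $\sigma=1/n$. Hence (\ref{quartic}) is equivalent to the second condition for $\omega\ne0$, and the case $\omega=0$ follows by Fatou's lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B. V. R. Bhat and M. Skeide, \emph{Pure semigroups of isometries on Hilbert $C^*$-modules}, J. Funct. Anal. 269 (2015).

\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford, \emph{One-box conditions for Carleson measures for the Dirichlet space}, Proc. Amer. Math. Soc. 143 (2015); arXiv:1902.05932.

\bibitem{HL} B. Haak and C. Le Merdy, \emph{$\alpha$-admissibility of observation and control operators}, Houston J. Math. 31 (2005).

\bibitem{Harper} Z. Harper, \emph{Applications of the discrete Weiss conjecture in operator theory}, Integral Equations Operator Theory 54 (2006).

\bibitem{JP} B. Jacob and J. R. Partington, \emph{The Weiss conjecture on admissibility of observation operators for contraction semigroups}, Integral Equations Operator Theory 40 (2001), 231--243.

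\bibitem{JPP} B. Jacob, J. R. Partington and S. Pott, \emph{Applications of Laplace--Carleson embeddings to admissibility and controllability}, SIAM J. Control Optim. 52 (2014).

\bibitem{JPPW} B. Jacob, J. R. Partington, S. Pott and A. Wynn, \emph{$\beta$-admissibility of observation operators for hypercontractive semigroups}, J. Evol. Equ. 18 (2018), 153--170.

\bibitem{JRW} B. Jacob, E. Rydhe and A. Wynn, \emph{The weighted Weiss conjecture and reproducing kernel theses for generalized Hankel operators}, J. Evol. Equ. 14 (2014).

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{Kucik} A. S. Kucik, \emph{Laplace--Carleson embeddings and weighted infinite-time admissibility}, arXiv:1606.05479.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

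\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995).

\bibitem{SNF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{Treil} S. Treil, \emph{A remark on the reproducing kernel thesis for Hankel operators}, St. Petersburg Math. J. 26 (2015).

\bibitem{Weiss} G. Weiss, \emph{Two conjectures on the admissibility of control operators}, in Estimation and Control of Distributed Parameter Systems, Birkh\"auser, 1991.

\bibitem{W1} A. Wynn, \emph{$\alpha$-admissibility of observation operators in discrete and continuous time}, Complex Anal. Oper. Theory 4 (2010).

\bibitem{W2} A. Wynn, \emph{Counterexamples to the discrete and continuous weighted Weiss conjectures}, SIAM J. Control Optim. 48 (2009); arXiv:0904.3831.

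\bibitem{W3} A. Wynn, \emph{$\alpha$-admissibility of the right-shift semigroup on $L^2(\R_+)$}, Systems Control Lett. 58 (2009); arXiv:0904.4322.

\end{thebibliography}

\end{document}
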